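\documentclass[prd,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{\bf Screening of top-quark flavor-changing $tqZ$ couplings in rare $\Delta F=1$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far left-handed $tuZ$ and $tcZ$ couplings, both complex and both present, can shift rare $K$ and $B$ decays when gauge invariance is respected. If they arise from the dimension-six operator that has no tree-level neutral current in the down sector, they can be eliminated from the amplitudes. At first order, each $\Delta F=1$ amplitude is a real linear combination of two standard model (SM) amplitudes, one with $V_{td}$ and $V_{ts}$ from $B$ mixing and one with their values from tree-level decays. In $K\to\pi\nu\bar\nu$ the first weight is close to one, so most of the effect is screened. At one loop, for any cutoff above 1 TeV, the $2\sigma$ limits are: (a) the contribution to $Re(\epsilon'/\epsilon)$ is at most $3\times10^{-4}$; (b) the rates of $K_L\to\pi^0\nu\bar\nu$ and $K^+\to\pi^+\nu\bar\nu$ are within $12\%$ and $10\%$ of the SM values based on $B$ mixing; (c) $K_S\to\mu^+\mu^-$ is within $1.5\%$; and (d) $B_d\to\mu^+\mu^-$ is within $25\%$. Earlier estimates allowed $8\times10^{-4}$, $150\%$, $38\%$, $11\%$, and $86\%$, respectively. Our ranges grow by less than a factor of two when the $\Delta F=1$ and $\Delta F=2$ cutoffs are allowed to differ by a factor of two. For a $tqZ$ vertex without its $W$ partner, we derive a sharp, cutoff-independent bound on $K_L\to\pi^0\nu\bar\nu$ in terms of $B$ decays.
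\end{abstract}

\maketitle

\section{Introduction}

In the standard model (SM), the Glashow-Iliopoulos-Maiani mechanism~\cite{GIM} makes the decays $t\to qZ$ ($q=u,c$) unobservably rare. A signal of these flavor-changing neutral currents (FCNCs) would therefore be new physics. ATLAS obtained the branching ratio (BR) limits~\cite{ATLAS18}:
\begin{equation}
BR(t\to uZ)<1.7\times10^{-4}\,,\qquad BR(t\to cZ)<2.4\times10^{-4}\,, \label{eq:ATLAS}
\end{equation}
and later lowered them to $6.2\times10^{-5}$ and $1.3\times10^{-4}$ for left-handed tensor couplings~\cite{ATLAS23}.

The same couplings enter rare meson decays through the $Z$-penguin. Chen and Nomura~\cite{CN} found that a left-handed $tuZ$ coupling obeying Eq.~(\ref{eq:ATLAS}) can add $0.8\times10^{-3}$ to $Re(\epsilon'/\epsilon)$ and $11\%$ to $BR(K_S\to\mu^+\mu^-)$. They also found that it can raise the BRs of $K_L\to\pi^0\nu\bar\nu$, $K^+\to\pi^+\nu\bar\nu$, and $B_d\to\mu^+\mu^-$ to $7.9\times10^{-11}$, $12\times10^{-11}$, and $1.97\times10^{-10}$. The last two modes have since been measured by NA62~\cite{NA62} and LHCb~\cite{LHCb}:
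\begin{align}
BR(K^+\to\pi^+\nu\bar\nu)&=(9.6^{+1.9}_{-1.8})\times10^{-11}\,,\nonumber\\
BR(B_d\to\mu^+\mu^-)&=(1.14^{+0.42+0.06}_{-0.39-0.05})\times10^{-10}\,. \label{eq:data}
\end{align}
These data still leave room for large effects in the CP-violating kaon observables~\cite{BBLS}. It is thus important to know whether top FCNCs can produce them.

Several ingredients of the problem are known. Li, Yang, and Yuan~\cite{LYY} computed the penguin of a bare $tqZ$ vertex in the unitary gauge, where it is logarithmically divergent; see also~\cite{tcZ}. Fox {\it et al.}~\cite{Fox} used gauge-invariant operators, included meson mixing, and pointed out that the extracted Cabibbo-Kobayashi-Maskawa (CKM) elements are shifted. The logarithmic contribution to $\Delta F=2$ amplitudes in the SM effective field theory (SM-EFT) was studied in~\cite{BBCJ,EKU}, and Silvestrini and Valli~\cite{SV} used it to bound the Wilson coefficients. The recent global fit of Kala and Nandi~\cite{KN} takes the vector couplings to be real and finds $B$ mixing insensitive to the top FCNC vertices.

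We show that, in the SM-EFT, mixing does more than bound the couplings. The change of $V_{td}$ and $V_{ts}$ that accounts for the new contribution to $B$ mixing also accounts for most of the new contribution to $K\to\pi\nu\bar\nu$. This holds for all phases and for any ratio of the $tuZ$ and $tcZ$ couplings. The precise statement is Eq.~(\ref{eq:master}), in which the couplings no longer appear. It extends to top FCNCs the SM strategy of fixing the CKM factors of rare decays from $\Delta F=2$ data~\cite{BV}. To our knowledge, this relation, the limits in Table~\ref{tab:res}, and the inequality (\ref{eq:sharp}) for a bare vertex are new. The limits on the couplings themselves are comparable to those of~\cite{SV}, and we use them only as a check.

In Sec.~II we define the couplings, relate the $\Delta F=1$ and $\Delta F=2$ amplitudes, and extract the mixing constraints. Sec.~III treats $\epsilon'/\epsilon$, and Sec.~IV treats the (semi)leptonic decays. We summarize in Sec.~V. The loop functions are derived in the Appendix.

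\section{Gauge-invariant $tqZ$ couplings and their constraints}

\subsection{Couplings and flavor structure}

We write the left-handed interactions as:
\begin{equation}
-{\cal L}=\frac{g}{2c_W}\,\bar u_L\gamma^\mu\zeta\,u_L Z_\mu+\left(\frac{g}{\sqrt2}\,\bar u_L\gamma^\mu W d_L\,W^+_\mu+H.c.\right)\,, \label{eq:L}
\end{equation}
where $\zeta$ is a Hermitian matrix whose only nonzero entries are $\zeta_{qt}=\zeta^*_{tq}\equiv\zeta_q$. Right-handed couplings enter the loops with a factor $m_q$ and are dropped. For $m^{\rm pole}_t=172$ GeV and $\Gamma_t=1.43$ GeV, one has $BR(t\to qZ)\approx0.47\,|\zeta_q|^2$.

In the SM-EFT, $\zeta$ comes from the operators $Q^{(1,3)}_{\varphi q}$ of~\cite{Warsaw}. As in the Appendix of~\cite{CN}, we impose $C^{(1)}_{\varphi q}=-C^{(3)}_{\varphi q}$, so that there is no tree-level FCNC among the down-type quarks. This condition is imposed at the cutoff $\Lambda$. Then:
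\begin{equation}
\zeta=\frac{2v^2}{\Lambda^2}\,C^{(3)}_{\varphi q}\,,\qquad W=\left(1+\frac{\zeta}{2}\right)V_0\,, \label{eq:EFT}
\end{equation}
with $v=246$ GeV and $V_0$ unitary. We call the alternative $W=V_0$ a bare vertex. It requires dimension-eight operators or a nonlinearly realized gauge symmetry, and we return to it in Sec.~IV\,B.

We make the usual assumptions of such an analysis. No other source of flavor or CP violation is present at $\Lambda$; in particular, there is no independent $\Delta F=2$ four-quark operator. Amplitudes are kept to first order in $\zeta$. All quark masses except $m_t$ are neglected in the new terms.

Let $P$ project on the top quark, so that $\zeta=\zeta P+P\zeta$. The matrix $V=[1+(\zeta P-P\zeta)/2]V_0$ is unitary at first order, and $W=(1+P\zeta)V$. In components:
\begin{equation}
W_{qj}=V_{qj}\,,\qquad W_{tj}=V_{tj}(1+\xi_j)\,,\qquad \xi_j=\sum_{q=u,c}\frac{\zeta_q^*V_{qj}}{V_{tj}}\,. \label{eq:xi}
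\end{equation}
Tree-level meson decays involve only the first two rows, so they measure $V$. The unitarity of $V$ gives:
\begin{equation}
\sum_j|V_{tj}|^2\xi_j=0\,,\qquad \sum_j|V_{tj}\xi_j|^2=|\zeta_u|^2+|\zeta_c|^2\,. \label{eq:ident}
\end{equation}
The first identity implies $|\xi_b|<0.002\max(|\xi_d|,|\xi_s|)$, so we set $\xi_b=0$. The two complex numbers $\xi_d$ and $\xi_s$ are then equivalent to $\zeta_u$ and $\zeta_c$. The second identity shows that no cancellation between $\zeta_u$ and $\zeta_c$ can hide them from the charged current. Nor can $\zeta_{ut}$ be small while $\zeta_{tu}$ is large, as considered in~\cite{CN}, because $\zeta$ is Hermitian.

Let $A^F_{ij}$ be the short-distance amplitude that multiplies $\bar d_i\gamma^\mu P_Ld_j$ for $i\neq j$. Here $F=X,Y,Z$ are the usual gauge-independent functions~\cite{IL,BBL}, and the light-quark loops are kept separately. Let $M_{ij}$ be the corresponding $\Delta F=2$ amplitude, with box function $S$. Their form is fixed to be:
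\begin{align}
A^F_{ij}&=\lambda_{ij}\left(F-a_F\,\eta_{ij}\right)\,, & M_{ij}&=\lambda_{ij}^2\left(S-2a_S\,\eta_{ij}\right)\,,\nonumber\\
\lambda_{ij}&=V^*_{ti}V_{tj}\,, & \eta_{ij}&=\xi_i^*+\xi_j\,, \label{eq:form}
\end{align}
where $a_F$ and $a_S$ are real and do not depend on $i$ and $j$.

To see this, use the fields $d'=V_0d$. For $\zeta=0$ the theory conserves CP and has a $U(2)\times U(1)$ flavor symmetry of the quark doublets, under which $\zeta_q$ is a doublet spurion. At first order, the coefficient matrix of $\bar d'\gamma^\mu P_Ld'$ must be $b_0+b_1P+b_2\zeta P+b_2^*P\zeta$, and CP makes $b_2$ real. The first formula in Eq.~(\ref{eq:form}) then follows from
\begin{equation}
V_0^\dagger PV_0=V^\dagger(P+\zeta/2)V\,,\qquad (V^\dagger\zeta V)_{ij}=\lambda_{ij}\eta_{ij}\,. \label{eq:VzV}
\end{equation}
In $M_{ij}$ both currents change flavor, so only $P\otimes P$ and $P\otimes\zeta$ contribute. This gives the second formula. The argument holds at any loop order, and it also applies to a bare vertex with $V=V_0$.

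\subsection{Elimination of the couplings}

We define $\sigma=a_S/S$ and
\begin{equation}
\tilde V_{tj}=V_{tj}(1-\sigma\xi_j)\,,\qquad \tilde\lambda_{ij}=\tilde V^*_{ti}\tilde V_{tj}=\lambda_{ij}(1-\sigma\eta_{ij})\,. \label{eq:Vtilde}
\end{equation}
Equation~(\ref{eq:form}) becomes $M_{ij}=\tilde\lambda_{ij}^2S$, which has the SM form. The tree-level $b\to c\bar cs$ amplitudes are unchanged. Hence the values of $|V_{td}|$, $|V_{ts}|$, $\beta$, and $\beta_s$ that are extracted with SM formulas from $\Delta M_{d,s}$ and the mixing-induced CP asymmetries are the moduli and phases of $\tilde V_{td}$ and $\tilde V_{ts}$. They determine $\tilde\lambda_{sd}$ without any kaon input.

Let $\Delta_{ij}=\tilde\lambda_{ij}-\lambda_{ij}$ be the measurable difference between the mixing and tree-level determinations. By Eq.~(\ref{eq:Vtilde}), $\lambda_{ij}\eta_{ij}=-\Delta_{ij}/\sigma$. Substituting this in Eq.~(\ref{eq:form}), we obtain our main relation:
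\begin{equation}
A^F_{ij}=F\left[\tilde\lambda_{ij}+(\rho_F-1)\,\Delta_{ij}\right]\,,\qquad \rho_F=\frac{a_F/F}{a_S/S}\,. \label{eq:master}
\end{equation}
The four real parameters in $\zeta_{u,c}$ have disappeared. The deviation from the SM prediction based on mixing is the product of the measured quantity $\Delta_{ij}$ and the calculable number $\rho_F-1$.

With $x=m_t^2/m_W^2$ and $L=\ln(\Lambda^2/m_W^2)$, the one-loop coefficients derived in the Appendix are:
\begin{align}
a_X&=\frac38(L+1)+\frac x8(L-\ln x)-X_0(x)\,,\nonumber\\
a_Y&=\frac38(L-1)+\frac x8(L-\ln x)-Y_0(x)\,,\nonumber\\
a_Z&=\frac L3-\frac{109}{144}+\frac x8(L-\ln x)-Z_0(x)\,,\nonumber\\
a_S&=\frac x4\left[L-\frac{x^2-8x+4}{(1-x)^2}\ln x+\frac{3}{1-x}\right]-S_0(x)\,. \label{eq:a}
\end{align}
For $x=4.10$, the Inami-Lim functions are $X_0=1.483$, $Y_0=0.942$, $Z_0=0.647$, and $S_0=2.306$. It follows that $\sigma=0.445\,(L-1.46)$ and
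\begin{equation}
\rho_X=1.35\,\frac{L-2.06}{L-1.46}\,,\quad \rho_Y=2.12\,\frac{L-2.30}{L-1.46}\,,\quad \rho_Z=2.94\,\frac{L-2.51}{L-1.46}\,. \label{eq:rho}
\end{equation}
Each ratio increases with $L$ and is bounded. From $\Lambda=1$ TeV ($L=5.04$) to the formal limit $L\to\infty$, $\rho_X$ moves only from $1.12$ to $1.35$. The fraction $(\rho_X-1)/\rho_X$ of the new amplitude that remains visible in $K\to\pi\nu\bar\nu$ is therefore between $11\%$ and $26\%$.

The non-logarithmic terms in Eq.~(\ref{eq:a}) depend on the physics at $\Lambda$, and higher orders are not included. To estimate these effects, we also use different cutoffs $\Lambda_1$ in $a_F$ and $\Lambda_2$ in $a_S$, with:
\begin{equation}
\Lambda_{1,2}\ge1~{\rm TeV}\,,\qquad \frac12\le\frac{\Lambda_1}{\Lambda_2}\le2\,. \label{eq:window}
\end{equation}
In Eq.~(\ref{eq:rho}), the zero of each numerator exceeds that of the denominator by less than $\ln4$. The maximum of $\rho_F$ in this window is thus at $(\Lambda_1,\Lambda_2)=(2,1)$ TeV, and the minimum is at $(1,2)$ TeV. The window is an uncertainty estimate, not a bound on all ultraviolet theories.

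\subsection{Constraints from $B$ mixing}

\begin{table}[htp]
\caption{CKM inputs~\cite{PDG}. We use $|V_{us}|=0.225$.}
\begin{tabular}{ll}\hline\hline
Tree-level decays & $B$ mixing\\ \hline
$|V_{cb}|=(41.1\pm1.2)\times10^{-3}$\qquad\qquad & $|\tilde V_{td}|=(8.6\pm0.2)\times10^{-3}$\\
$|V_{ub}|=(3.82\pm0.20)\times10^{-3}$ & $|\tilde V_{ts}|=(41.5\pm0.9)\times10^{-3}$\\
$\gamma=(65.7\pm3.0)^\circ$ & $|\tilde V_{td}/\tilde V_{ts}|=0.207\pm0.003$\\
 & $\sin2\beta=0.709\pm0.011$,\quad $\beta_s=0.020\pm0.008$\\ \hline\hline
\end{tabular}
\label{tab:inputs}
\end{table}

The inputs are listed in Table~\ref{tab:inputs}. All numbers below follow from the displayed formulas by linear error propagation; we make no global fit. The errors are taken to be independent, except that the quoted ratio fixes the correlation between $|\tilde V_{td}|$ and $|\tilde V_{ts}|$. Their product then has a $4.2\%$ error.

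We use the standard parametrization for $V$, together with $\tilde V_{td}=|\tilde V_{td}|e^{-i\beta}$ and $\tilde V_{ts}=-|\tilde V_{ts}|e^{i\beta_s}$. This gives $|V_{td}|=(8.43\pm0.31)\times10^{-3}$ and
\begin{align}
10^4\,\lambda_{sd}&=-(3.09\pm0.21)+i\,(1.430\pm0.092)\,,\nonumber\\
10^4\,\tilde\lambda_{sd}&=-(3.27\pm0.14)+i\,(1.436\pm0.071)\,. \label{eq:lam}
\end{align}

Equation~(\ref{eq:Vtilde}) can also be inverted:
\begin{equation}
\sigma\,\zeta_q^*=-\sum_{j=d,s,b}\tilde V_{tj}V^*_{qj}\,.
\end{equation}
Each coupling thus measures how far the $tq$ unitarity triangle fails to close. We find $10^3\sigma\zeta_u=(0.03\pm0.24)+i(0.07\pm0.23)$ and $10^3\sigma\zeta_c=(1.1\pm1.5)-i(0.07\pm0.33)$. Since $\sigma\ge1.59$, it follows that $|\zeta_u|\lesssim4\times10^{-4}$ and $|\zeta_c|\lesssim3\times10^{-3}$, or $BR(t\to uZ)\lesssim10^{-7}$ and $BR(t\to cZ)\lesssim4\times10^{-6}$. For comparison, the limits on the real parts in~\cite{SV} correspond to $|\zeta_u|<4.6\times10^{-4}$ and $|\zeta_c|<1.9\times10^{-3}$. The allowed values satisfy $|\eta_{ij}|\lesssim0.1$, consistently with the first-order expansion.

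\section{$tqZ$ effects on $\epsilon'/\epsilon$}

For a direct comparison with~\cite{CN}, we use the same hadronic treatment and keep the dominant operator $Q_8$. A shift $\delta Z$ generates $y_7=2\alpha\,\delta Z/(3\pi)$ at the weak scale and $y_8(m_c)\approx0.63\,y_7$. The contribution to direct CP violation is:
\begin{equation}
Re\left(\frac{\epsilon'}{\epsilon}\right)_{tqZ}\approx-\frac{r_2\langle Q_8\rangle_2}{Re A_2}\,Im\left[\lambda_{sd}\,y_8(m_c)\right]\approx-6.7\;Im(\lambda_{sd}\,\delta Z)\,,
\end{equation}
where $r_2=1.17\times10^{-4}$ GeV$^{-2}$, $\langle Q_8\rangle_2=0.66$ GeV$^3$, $ReA_2=1.21\times10^{-8}$ GeV, and $\alpha=1/128$.

At fixed $V$, we have $\lambda_{sd}\,\delta Z=-a_Z\lambda_{sd}\eta_{sd}=Z_0\,\rho_Z\,\Delta_{sd}$. Therefore:
\begin{equation}
Re\left(\frac{\epsilon'}{\epsilon}\right)_{tqZ}\approx-4.3\,\rho_Z\;Im\,\Delta_{sd}\,. \label{eq:epsp}
\end{equation}
Equation~(\ref{eq:lam}) gives $|Im\,\Delta_{sd}|<0.24\times10^{-4}$ at $2\sigma$. The contribution is then at most $2.1\times10^{-4}$ in magnitude for $\Lambda=1$ TeV, $3.0\times10^{-4}$ for any larger cutoff, and $3.3\times10^{-4}$ in the window (\ref{eq:window}).

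The measured value is $(16.6\pm2.3)\times10^{-4}$. The SM estimates reviewed in~\cite{BBLS} range from $(5\pm2)\times10^{-4}$ in dual QCD to $(21.7\pm8.4)\times10^{-4}$ on the lattice. If the lower estimate is correct, the couplings in Eq.~(\ref{eq:EFT}) can supply less than a third of the difference between the central values.

\section{(Semi)leptonic $K$ and $B$ decays and numerical analysis}

\subsection{Couplings from the SM-EFT}

The kaon BRs are~\cite{BBLS}:
\begin{align}
BR(K_L\to\pi^0\nu\bar\nu)&=2.231\times10^{-10}\;|V_{us}|^{-10}\left(Im\,A^X_{sd}\right)^2\,,\nonumber\\
BR(K^+\to\pi^+\nu\bar\nu)&=5.157\times10^{-11}\;|V_{us}|^{-10}\left|A^X_{sd}+cX\right|^2\,,\nonumber\\
BR(K_S\to\mu^+\mu^-)&=4.99\times10^{-12}+1.04\times10^{-5}\left(Im\,A^Y_{sd}\right)^2\,.
\end{align}
Here $X=1.475$ and $Y=0.93$ include the SM higher-order corrections. The charm term is $c=|V_{us}|^4P_c\,Re(V^*_{cs}V_{cd})/X=-1.54\times10^{-4}$, with $P_c=0.405$. In addition, $BR(B_d\to\mu^+\mu^-)\propto|A^Y_{bd}|^2$.

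We divide these four BRs by their SM values evaluated with $\tilde V$, and call the ratios $R_L$, $R_+$, $R_S$, and $R_d$. The reference values are $3.0\times10^{-11}$, $8.5\times10^{-11}$, $5.2\times10^{-12}$, and about $1.0\times10^{-10}$~\cite{BBS}. Equation~(\ref{eq:master}) gives, to first order in the amplitudes:
\begin{align}
\sqrt{R_L}&=1+(\rho_X-1)\,\delta_L\,, & \delta_L&=\frac{Im\,\Delta_{sd}}{Im\,\tilde\lambda_{sd}}=0.004\pm0.081\,,\nonumber\\
\sqrt{R_+}&=1+(\rho_X-1)\,\delta_+\,, & \delta_+&=Re\,\frac{\Delta_{sd}}{\tilde\lambda_{sd}+c}=0.034\pm0.052\,,\nonumber\\
\sqrt{R_d}&=1+(\rho_Y-1)\,\delta_d\,, & \delta_d&=Re\,\frac{\Delta_{bd}}{\tilde\lambda_{bd}}=0.020\pm0.043\,, \label{eq:R}
\end{align}
and
\begin{equation}
R_S=0.964+0.036\left[1+(\rho_Y-1)\,\delta_L\right]^2\,.
\end{equation}
Varying each $\delta$ within $2\sigma$ gives the ranges in Table~\ref{tab:res}. They hold for arbitrary phases and an arbitrary ratio of $\zeta_u$ and $\zeta_c$, and they do not use Eq.~(\ref{eq:ATLAS}).

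\begin{table}[htp]
\caption{The coefficients $\rho_F$ and the $2\sigma$ ranges in the SM-EFT. The last column shows the maxima found in~\cite{CN}, with the BRs divided by the SM values used there.}
\begin{tabular}{lcccc}\hline\hline
 & ~$\Lambda=1$ TeV~ & ~any $\Lambda\ge1$ TeV~ & ~Eq.~(\ref{eq:window})~ & ~Ref.~\cite{CN}~\\ \hline
$\rho_X$ & 1.12 & 1.12--1.35 & 0.81--1.64 & \\
$\rho_Y$ & 1.62 & 1.62--2.12 & 1.17--2.44 & \\
$\rho_Z$ & 2.07 & 2.07--2.94 & 1.49--3.21 & \\ \hline
$R_L$ & 0.96--1.04 & 0.89--1.12 & 0.81--1.22 & 2.5\\
$R_+$ & 0.98--1.03 & 0.95--1.10 & 0.91--1.19 & 1.38\\
$R_S$ & 0.993--1.008 & 0.988--1.015 & 0.985--1.020 & 1.11\\
$R_d$ & 0.92--1.14 & 0.86--1.25 & 0.82--1.33 & 1.86\\
$10^4\,|Re(\epsilon'/\epsilon)_{tqZ}|$ & $\le2.1$ & $\le3.0$ & $\le3.3$ & 8\\ \hline\hline
\end{tabular}
\label{tab:res}
\end{table}

The improvement does not come from the smaller couplings alone. Inserting the mixing limits into the penguin amplitude at fixed CKM elements would replace $\rho_X-1$ by $\rho_X$ in Eq.~(\ref{eq:R}). At $\Lambda=1$ TeV this would allow $R_L=1.41$, an excess ten times larger than the actual one. Because the first column relies on a cancellation, it is sensitive to the omitted corrections, and the third column is the conservative result.

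The reference values have their own parametric errors. To include them for $K_L\to\pi^0\nu\bar\nu$, we write $Im\,A^X_{sd}=X\,[\rho_X\,Im\,\tilde\lambda_{sd}-(\rho_X-1)\,Im\,\lambda_{sd}]$, where the two terms are independent. For the largest value $\rho_X=1.64$, the bracket is $(1.44\pm0.13)\times10^{-4}$. At $2\sigma$ we obtain:
\begin{equation}
BR(K_L\to\pi^0\nu\bar\nu)<4.2\times10^{-11}\,. \label{eq:KLabs}
\end{equation}
With the same inputs, the corresponding limit in the SM is $3.6\times10^{-11}$.

\subsection{Bare $tqZ$ vertex}

For a bare vertex, the box diagrams are unchanged at one loop, so $a_S=0$ and $\tilde V=V$. The penguin gives~\cite{LYY}:
\begin{equation}
a_X=a_Y=a_Z\equiv a=\frac{3}{16}+\frac x8\left(1+\ln\frac{\Lambda^2}{m_t^2}\right)\,, \label{eq:bare}
\end{equation}
which is $2.56$ at $\Lambda=1$ TeV. The coefficient used in~\cite{CN} is $I_Z/4\approx0.17$; the difference is explained in the Appendix. The following bound does not depend on the value of $a$.

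Put $z_{ij}=-a\,\eta_{ij}$. Since $\xi_b=0$, Eq.~(\ref{eq:form}) implies the sum rule:
\begin{equation}
z_{sd}=z_{sb}+z_{bd}\,. \label{eq:sum}
\end{equation}
The approximate equality of the $K$ and $B_d$ shifts for a pure $tuZ$ coupling, noted in~\cite{LYY}, is a special case. We can now write:
\begin{equation}
A^X_{sd}=\lambda_{sd}\left[(X-Y)+(Y+z_{bd})+z_{sb}\right]\,,\qquad |Y+z_{bd}|=Y\sqrt{R_d}\,.
\end{equation}
Here $\lambda_{sd}=-|\lambda_{sd}|e^{-i\phi}$, with $\phi=\beta+\beta_s=23.7^\circ$. Taking the imaginary part and using the triangle inequality, we find:
\begin{equation}
\sqrt{R_L}\le1-\frac YX+\frac{Y\sqrt{R_d}+|z_{sb}|}{X\sin\phi}\,. \label{eq:sharp}
\end{equation}
Equality holds when $Y+z_{bd}$ and $z_{sb}$ both have the phase of $-ie^{i\phi}$. This can be arranged for any $R_d$ and $|z_{sb}|$, because $\xi_d$ and $\xi_s$ are independent. The inequality is therefore sharp.

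Equation~(\ref{eq:data}) and the SM value $1.03\times10^{-10}$~\cite{BBS} give $R_d<1.93$ at $2\sigma$. We take the other inputs at their central values. If $b\to s$ transitions are unaffected, then $R_L<6.5$. For a pure $tuZ$ coupling,
\begin{equation}
|z_{sb}|=\left|\frac{V_{us}V_{td}}{V_{ud}V_{ts}}\right||z_{bd}|\le0.048\,Y\left(1+\sqrt{R_d}\right)\,,
\end{equation}
and we obtain $R_L<7.5$, or $BR(K_L\to\pi^0\nu\bar\nu)\lesssim2.2\times10^{-10}$. The Grossman-Nir bound~\cite{GN}, evaluated at the $2\sigma$ upper end of the NA62 result, is $5.8\times10^{-10}$.

The point with $z_{sb}=0$ and $R_L=6.5$ has $|z_{bd}|=1.25$. It gives $BR(K^+\to\pi^+\nu\bar\nu)=7.1\times10^{-11}$ and, for $\Lambda=1$ TeV, $\sum_qBR(t\to qZ)=8\times10^{-6}$. Both are allowed by Eqs.~(\ref{eq:ATLAS}) and (\ref{eq:data}). However, this point also lowers $Re(\epsilon'/\epsilon)$ by $2.2\times10^{-3}$, which is marginal even with the lattice value. Such additional data can only reduce the attainable rate.

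\section{Summary}

We have studied the rare $K$ and $B$ decays induced by complex left-handed $tuZ$ and $tcZ$ couplings. When the couplings come from the dimension-six operator in Eq.~(\ref{eq:EFT}), their first-order effect on $B$ mixing is a redefinition of $V_{td}$ and $V_{ts}$. Every $\Delta F=1$ amplitude is then fixed by Eq.~(\ref{eq:master}) in terms of measured CKM quantities and one real coefficient, which depends only weakly on the cutoff. All five limits of~\cite{CN} become stronger. In particular, the possible enhancement of $K_L\to\pi^0\nu\bar\nu$ falls from about $150\%$ to $12\%$, or to $22\%$ when the two cutoffs are varied separately.

These limits assume that the top FCNC operator is the only new source of flavor violation. Complete models, such as those with vector-like quarks, also generate four-quark operators and light-quark couplings, which must be added. A $K_L\to\pi^0\nu\bar\nu$ rate well above Eq.~(\ref{eq:KLabs}) would require such additional operators, or a $tqZ$ vertex without its $W$ partner. In the latter case the rate is limited by $B$ decays through Eq.~(\ref{eq:sharp}).

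\appendix

\section{One-loop functions for the anomalous gauge couplings}

We first consider the diagram in which the $Z$ attaches to the internal up-type quark through a general anomalous left-handed matrix $\zeta_{ab}$. We work in the unitary gauge, in $d=4-2\varepsilon$ dimensions, and at zero external momenta. With $D_a=k^2-m_a^2$ and $D_W=k^2-m_W^2$, the integrand is $\gamma^\mu P_L$ times
\begin{equation}
\frac{(d-2)^2k^2/d-k^4/m_W^2}{D_aD_bD_W}=\frac{(d-1)(d-4)}{d}\,\frac{k^2}{D_aD_bD_W}-\frac{k^2}{m_W^2D_aD_b}\,. \label{eq:integrand}
\end{equation}
In units of $i/16\pi^2$, the first term on the right integrates to $-3/2$. The second reduces to tadpoles by partial fractions. We denote the sum by $8K$. In the $\overline{\rm MS}$ scheme, with $x_a=m_a^2/m_W^2$:
\begin{align}
K(x_a,x_b)&=-\frac{3}{16}-\sum_{n=a,b}\frac{x_n}{8}\left(1+\ln\frac{\mu^2}{m_n^2}\right)+N(x_a,x_b)\,,\nonumber\\
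N(x_a,x_b)&=\frac{x_ax_b}{8}\,\frac{\ln x_a-\ln x_b}{x_a-x_b}\,. \label{eq:K}
\end{align}
Restoring the vertex factors, the induced interaction is:
\begin{equation}
-{\cal L}=\frac{g}{2c_W}\,\frac{g^2}{4\pi^2}\sum_{a,b}W^*_{ai}\,\zeta_{ab}\,W_{bj}\,K(x_a,x_b)\;\bar d_i\gamma^\mu P_Ld_j\,Z_\mu\,.
\end{equation}
The sum over $a$ and $b$ is normalized like the SM penguin term $\lambda_{ij}C_0(x)$, so it is added to each of $A^X_{ij}$, $A^Y_{ij}$, and $A^Z_{ij}$.

For a bare vertex this is the only new diagram. Thus $a=-K(x,0)$ at $\mu=\Lambda$, which is Eq.~(\ref{eq:bare}) and agrees with~\cite{LYY}. Keeping only the $g^{\alpha\beta}$ part of the $W$ propagator would give $x\ln x/[8(x-1)]$ plus a constant. This is the $x$ dependence of the function $I_Z/4$ in~\cite{CN}, which therefore lacks the longitudinal contribution.

In the SM-EFT, the modified $W$ vertices contribute as well. We include them with a gauge-invariant regulator, namely a vector-like singlet quark $T$ of charge $2/3$ and mass $\Lambda$. Its tree-level exchange generates Eq.~(\ref{eq:EFT}) with $\zeta=-\theta\theta^\dagger$, where $\theta$ is the vector of its three small mixing angles~\cite{dAPS}. It also changes the couplings of the physical Higgs boson, which do not enter these one-loop amplitudes.

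At order $\theta^2$ the amplitudes are linear in $\theta\theta^\dagger$. Such matrices span all Hermitian matrices, so the result extends by linearity to the $\zeta$ of Eq.~(\ref{eq:L}). Another regulator would differ by local terms, which shift the constants in Eq.~(\ref{eq:a}). This is the dependence estimated by Eq.~(\ref{eq:window}).

In the regulated theory, $W$ is a $4\times3$ matrix. It is completed to a unitary matrix by a column $u=(\theta_u,\theta_c,\theta_t,1+O(\theta^2))^T$, so that:
\begin{equation}
W^\dagger W=1\,,\qquad WW^\dagger=1-uu^\dagger\,,\qquad u^\dagger W=0\,.
\end{equation}
The gauge couplings that enter the loops are those of four sequential up-type quarks, plus an anomalous left-handed $Z$ coupling $-uu^\dagger$. The sequential part gives the Inami-Lim functions. In the anomalous part, any term of $K$ that is independent of $a$ or of $b$ drops out because $u^\dagger W=0$. This removes the divergence and leaves $N$:
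\begin{align}
A^F_{ij}&=\sum_aW^*_{ai}W_{aj}\,F_0(x_a)-\sum_{a,b}W^*_{ai}\,u_au_b^*\,W_{bj}\,N(x_a,x_b)\,,\nonumber\\
M_{ij}&=\sum_{a,b}W^*_{ai}W_{aj}\,W^*_{bi}W_{bj}\,S_0(x_a,x_b)\,. \label{eq:singlet}
\end{align}
These expressions are known from singlet-quark models~\cite{singlet}. The light-quark terms keep their SM form, and $N$ vanishes if either argument is zero.

We now expand in $\theta$. The condition $u^\dagger W=0$ gives $W_{Tj}=-(\theta^\dagger V)_j$. Hence $W^*_{Ti}W_{Tj}=-(V^\dagger\zeta V)_{ij}$ and $\theta_tW_{Tj}=(\zeta V)_{tj}$. For the matrix $\zeta$ of Eq.~(\ref{eq:L}), Eqs.~(\ref{eq:xi}) and (\ref{eq:VzV}) give:
\begin{equation}
W^*_{ti}W_{tj}=\lambda_{ij}(1+\eta_{ij})\,,\qquad W^*_{Ti}W_{Tj}=-\lambda_{ij}\eta_{ij}\,.
\end{equation}
Let $y=\Lambda^2/m_W^2$. In the double sum in $A^F_{ij}$, the $tT$ and $Tt$ terms together contribute $-\lambda_{ij}\eta_{ij}N(x,y)$. The $TT$ term contributes $+\lambda_{ij}\eta_{ij}\,y/8$. The $tt$ term is proportional to $\zeta_{tt}=0$. Comparison with Eq.~(\ref{eq:form}) yields:
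\begin{equation}
a_F=F_0(y)-\frac y8+N(x,y)-F_0(x)\,,\qquad a_S=S_0(x,y)-S_0(x)\,. \label{eq:aexact}
\end{equation}

The required functions are~\cite{IL,BBL}:
\begin{align}
X_0(x)&=\frac x8\left[\frac{x+2}{x-1}+\frac{3x-6}{(x-1)^2}\ln x\right]\,,\qquad Y_0(x)=\frac x8\left[\frac{x-4}{x-1}+\frac{3x}{(x-1)^2}\ln x\right]\,,\nonumber\\
Z_0(x)&=-\frac{\ln x}{9}+\frac{18x^4-163x^3+259x^2-108x}{144(x-1)^3}+\frac{32x^4-38x^3-15x^2+18x}{72(x-1)^4}\ln x\,,\nonumber\\
S_0(x,y)&=xy\left[\frac{h(x)-h(y)}{x-y}-\frac{3}{4(1-x)(1-y)}\right]\,,\qquad h(x)=\frac{x^2-8x+4}{4(1-x)^2}\ln x\,,
\end{align}
with $S_0(x)=S_0(x,x)$. Up to terms that vanish as $y\to\infty$, and with $L=\ln y$:
\begin{align}
X_0(y)-\frac y8&=\frac38(L+1)\,, & Y_0(y)-\frac y8&=\frac38(L-1)\,,\nonumber\\
Z_0(y)-\frac y8&=\frac L3-\frac{109}{144}\,, & N(x,y)&=\frac x8(L-\ln x)\,,\nonumber\\
S_0(x,y)&=x\left[\frac L4-h(x)+\frac{3}{4(1-x)}\right]\,.
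\end{align}
Inserting these limits in Eq.~(\ref{eq:aexact}) gives Eq.~(\ref{eq:a}). The terms proportional to $y$ cancel, as decoupling requires, which checks the sign and normalization of Eq.~(\ref{eq:K}).

\begin{thebibliography}{99}

\bibitem{GIM} S.~L.~Glashow, J.~Iliopoulos, and L.~Maiani, Phys.\ Rev.\ D {\bf 2}, 1285 (1970).

\bibitem{ATLAS18} ATLAS Collaboration, JHEP {\bf 07}, 176 (2018), arXiv:1803.09923.

\bibitem{ATLAS23} ATLAS Collaboration, arXiv:2301.11605.

\bibitem{CN} C.-H.~Chen and T.~Nomura, arXiv:1812.05904.

\bibitem{NA62} NA62 Collaboration, arXiv:2607.16413.

\bibitem{LHCb} LHCb Collaboration, arXiv:2611.00230.

\bibitem{BBLS} M.~Blanke, A.~J.~Buras, C.~Lazzeroni, and J.~C.~Swallow, arXiv:2607.19055.

\bibitem{LYY} X.-Q.~Li, Y.-D.~Yang, and X.-B.~Yuan, arXiv:1112.2674.

\bibitem{tcZ} H.~Gong, Y.-D.~Yang, and X.-B.~Yuan, arXiv:1301.7535; S.~Kumbhakar and J.~Saini, arXiv:1905.07690.

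\bibitem{Fox} P.~J.~Fox, Z.~Ligeti, M.~Papucci, G.~Perez, and M.~D.~Schwartz, arXiv:0704.1482.

\bibitem{BBCJ} C.~Bobeth, A.~J.~Buras, A.~Celis, and M.~Jung, arXiv:1703.04753.

\bibitem{EKU} M.~Endo, T.~Kitahara, and D.~Ueda, arXiv:1811.04961.

\bibitem{SV} L.~Silvestrini and M.~Valli, arXiv:1812.10913.

\bibitem{KN} S.~Kala and S.~Nandi, arXiv:2602.10201.

\bibitem{BV} A.~J.~Buras, hep-ph/0303060; A.~J.~Buras and E.~Venturini, arXiv:2109.11032.

\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzynski, M.~Misiak, and J.~Rosiek, arXiv:1008.4884.

\bibitem{IL} T.~Inami and C.~S.~Lim, Prog.\ Theor.\ Phys.\ {\bf 65}, 297 (1981).

\bibitem{BBL} G.~Buchalla, A.~J.~Buras, and M.~E.~Lautenbacher, Rev.\ Mod.\ Phys.\ {\bf 68}, 1125 (1996).

\bibitem{PDG} A.~Ceccucci, Z.~Ligeti, and Y.~Sakai, ``CKM Quark-Mixing Matrix,'' in S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

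\bibitem{BBS} M.~Beneke, C.~Bobeth, and R.~Szafron, arXiv:1908.07011.

\bibitem{GN} Y.~Grossman and Y.~Nir, Phys.\ Lett.\ B {\bf 398}, 163 (1997).

\bibitem{dAPS} F.~del Aguila, M.~Perez-Victoria, and J.~Santiago, hep-ph/0007316.

\bibitem{singlet} I.~Picek and B.~Radov\v{c}i\'c, arXiv:0804.2216; F.~J.~Botella, G.~C.~Branco, and M.~Nebot, arXiv:1207.4440.

\end{thebibliography}

\end{document}
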